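\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tw}{tw}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\sEnd}{\mathscr{E}nd}
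\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\la}{\lambda}

\title{Symplectic leaves of elliptic Poisson brackets and degenerations of vector bundles on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we classify all symplectic leaves of the elliptic Poisson structure on the space of morphisms between two stable vector bundles of equal rank on an elliptic curve, and on its projectivization. This removes the regularity assumption from a theorem of Hua and Polishchuk, and it covers every Feigin--Odesskii Poisson structure $q_{n,k}$. We also determine the closure of every leaf. For this we solve a problem posed by Feigin and Odesskii: we give a necessary and sufficient condition for one vector bundle on an elliptic curve to degenerate to another.
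\end{abstract}

\section{Introduction}

This paper completes the classification of symplectic leaves begun by Hua and Polishchuk in \cite{HP}. Let us recall their setting. For a stable bundle $E$ of rank $r$ on an elliptic curve $C$ and a divisor $D$ of positive degree, the space $\Hom(E,E(D))$ carries a quadratic Poisson bracket. It goes back to Sklyanin \cite{Skl} and was interpreted geometrically by Hurtubise and Markman \cite{HM}. The main theorem of \cite{HP} concerns the regular part, where the morphism is injective. There a leaf of the projectivization is specified by the cokernel, which is a torsion sheaf with at most $r$ local generators. Leaves of one type form a smooth family, and the leaves of the vector space are the connected components of certain $r$-sheeted coverings. Non-injective morphisms are treated in \cite{HP} only for $r=2$, and only in the projectivization.

Here we drop the regularity assumption in every rank, count the components of the coverings, and find the closures of the leaves. We replace $E$ and $E(D)$ by any two stable bundles of the same rank. In this generality one obtains all the Feigin--Odesskii structures $q_{n,k}$.

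\begin{theorem*}
Let $E_0,E_1$ be stable bundles of rank $r$ on a complex elliptic curve $C$, with $\deg E_0<\deg E_1$. Set $A=\Hom(E_0,E_1)$ and $M=\PP A$.
\begin{enumerate}
\item[(1)] The symplectic leaves of $M$ are the nonempty loci on which $K=\ker\phi$ and $Q=\coker\phi$ are fixed up to isomorphism. A pair of coherent sheaves $(K,Q)\not\simeq(E_0,E_1)$ occurs if and only if $[Q]-[K]=[E_1]-[E_0]$ in $K_0(C)$ and, for every stable sheaf $S$ (skyscraper sheaves included),
\begin{equation}\label{main-ineq}
\hom(S,K)\le \hom(S,E_0),\qquad \hom(Q,S)\le\hom(E_1,S).
\end{equation}
\item[(2)] The leaves of $M$ fall into finitely many types, given by lists of slopes and partitions subject to explicit inequalities. The leaves of one type are the fibers of a smooth surjective morphism from a smooth locally closed subvariety of $M$ to a smooth variety.
\item[(3)] All leaves of $A$ are algebraic. The leaf through an injective $\phi_0$ with cokernel $T$ is
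\[
\{\phi:\ \det\phi=\det\phi_0,\ \coker\phi\simeq T\},
\]
unless $T\simeq\cO_D^{\oplus r}$ for a divisor $D$, in which case this set consists of $r$ one-point leaves. The origin is a leaf. The leaf through a nonzero $\phi_0$ with kernel $K\ne0$ and cokernel $Q$ is
\[
\{\phi:\ \ker\phi\simeq K\otimes L,\ \coker\phi\simeq Q\otimes L\ \text{ for some } L\in\Pic^0(C)\}.
\]
\item[(4)] The closure of a leaf of $M$ or $A$ is a union of leaves. These leaves are determined by the necessary and sufficient criterion of Theorem \ref{deg-thm}, which consists of inequalities between dimensions of $\Hom$ spaces and finitely many equations on $C$.
\end{enumerate}
\end{theorem*}

Part (1) combines Proposition \ref{leaves-M} and Theorem \ref{nonempty-thm}. Parts (2), (3) and (4) are Theorem \ref{strat-thm}, Theorem \ref{leaves-A} and Corollary \ref{closure-cor}. As in \cite{HP}, we do not claim that the smooth morphisms in (2) are topologically locally trivial.

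Let us compare this with earlier work. Feigin and Odesskii \cite[Theorem 1]{FO} stated that the leaves of $q_{n,k}$ on $\PP\Ext^1(\xi,\cO)$ are the loci where the middle term of the extension is fixed. For $k=1$ this was proved by Chirvasitu, Kanda and Smith \cite{CKS}, who also listed the leaves and the inclusions among their closures. For general $k$ see Chirvasitu \cite{Ch1} and Gorodetsky--Markarian \cite{GM}. Thus the first sentence of (1) is essentially known, and the point of (1) is the list of leaves. For direct sums of distinct stable bundles, the possible ranks and degrees are given without proof in \cite[\S1]{FO}. A criterion for all middle terms, involving only the determinant and the Harder--Narasimhan polygon, is stated in \cite[Theorem C]{Ch1}. It needs an additional bound on multiplicities (see Remark \ref{counter-rem}), which \eqref{main-ineq} supplies. Leaves in the affine space are also discussed in \cite{FO,HM}, and for $k=1$ they are related to cones over secant varieties in \cite{Od}.

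Part (4) rests on a result of independent interest. In \cite[\S1.4]{FO} Feigin and Odesskii ask when one vector bundle on $C$ lies in the closure of another, and they go on to consider a coarser question about discrete invariants. Closures of Harder--Narasimhan strata were found by Friedman and Morgan \cite{FM}, and limits of the trivial bundle of rank two were studied by Beauville \cite{Be}. Theorem \ref{deg-thm} answers the question for arbitrary pairs of bundles. Semicontinuity and determinants do not account for the whole answer: there is exactly one further obstruction, given by a product of spherical twists.

Our method is to treat one slope at a time. An autoequivalence turns the semistable objects of a given slope into torsion sheaves, so that each step becomes a modification of a vector bundle at finitely many points. The use of autoequivalences in this subject goes back to \cite{FO,Pol}. Generic morphisms between semistable bundles, in the spirit of our Proposition \ref{hecke-prop}, are studied in \cite{Ch2}.

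The paper is organized as follows. In Section \ref{sec:poisson} we study generic modifications and compute the image of the Poisson tensor. Section \ref{sec:leaves} contains the classification of leaves, and Section \ref{sec:closures} deals with degenerations and closures. In Section \ref{sec:FO} we translate the results to $q_{n,k}$.

\paragraph{Notations:} The ground field is $\CC$, and a trivialization of $\omega_C$ is fixed. We write $\hom=\dim\Hom$ and $\chi(X,Y)=\rk X\deg Y-\deg X\rk Y$. The class $[X]\in K_0(C)$ records the rank and the determinant of $X\in D^b(C)$. For a partition $\la$ we denote by $l(\la)$ the number of parts and by $|\la|$ their sum, and we put $|\la|_j=\sum_i\min(\la_i,j)$. For a torsion sheaf $T$ we put $l_{\max}(T)=\max_x\hom(T,\cO_x)$. Leaves are those of the holomorphic Poisson structure.

\section{Poisson structures on spaces of morphisms}\label{sec:poisson}

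\subsection{Semistable objects}

A \emph{semistable object} of $D^b(C)$ is a shift of a semistable bundle or of a torsion sheaf. The \emph{phase} $\theta(V)\in(0,1]$ of a nonzero semistable sheaf is defined by $-\deg V+i\rk V\in\mathbb R_{>0}e^{i\pi\theta(V)}$, and $\theta(V[m])=\theta(V)+m$. We use the following standard facts \cite{At,BK,ST}.

\begin{enumerate}
\item[(S1)] Every object is a finite direct sum $X=\bigoplus X_\theta$ of semistable objects of distinct phases. We write $X_{<\theta}$, etc., for partial sums. Let $X,X'$ be nonzero and semistable of phases $\theta,\theta'$. Then $\chi(X,X')$ has the sign of $\sin\pi(\theta'-\theta)$. We have $\Hom(X,X')=0$ unless $0\le\theta'-\theta\le1$, and $\hom(X,X')=\chi(X,X')$ if $0<\theta'-\theta<1$.
\item[(S2)] A semistable object is stable if and only if its rank and degree are coprime. The stable objects of a given phase are classified by their determinants.
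\item[(S3)] For each phase $\theta$ there is an autoequivalence $\Phi_\theta$, composed of spherical twists, their inverses and shifts, which identifies the semistable objects of phase $\theta$ with the torsion sheaves. It acts on families, preserves semistability and the order of phases, and commutes with the shift. It takes an object $B$ with phases in $(\theta-1,\theta)$ to a vector bundle of rank $\chi(B,S)$, where $S$ is stable of phase $\theta$.
\end{enumerate}

Let $S$ be stable of phase $\theta$, with $\Phi_\theta S=\cO_{x_S}$. The part of $\Phi_\theta X_\theta$ supported at $x_S$ is $\bigoplus_i\cO_{\la_ix_S}$ for a partition $\la=\la(X,S)$. These partitions determine $X$. With $S^{(j)}=\Phi_\theta^{-1}\cO_{jx_S}$ we have
\[
\hom(S^{(j)},X_\theta)=\hom(X_\theta,S^{(j)})=|\la(X,S)|_j .
\]
For semistable $X$ we put $\gr X=\bigoplus_S S^{\oplus|\la(X,S)|}$. We call a semistable object \emph{multiplicity-free} if it is a direct sum of pairwise non-isomorphic stable objects. The spherical twist $\tw_S(X)=\Cone(R\Hom(S,X)\otimes S\to X)$ corresponds under $\Phi_\theta$ to tensoring with $\cO(x_S)$.

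For $\gamma\in K_0(C)$ of positive rank, let $\Bun_\gamma$ be the closed substack of bundles of class $\gamma$ in the stack of all bundles. It is smooth and irreducible, and the multiplicity-free bundles form a dense open substack. Its tangent space at $V$ is the annihilator $\Ext^1(V,V)_0$ of the identity under Serre duality. The Harder--Narasimhan stratum of $V$ is smooth and locally closed, of codimension $\sum_{\theta<\theta'}\chi(V_\theta,V_{\theta'})$.

Finally, for an exact triangle $P\xrightarrow{f}P'\xrightarrow{i}X\xrightarrow{p}P[1]$, the Kodaira--Spencer map of the family of cones and its Serre dual are, up to sign and shifts,
\begin{equation}\label{KS}
\begin{aligned}
\Hom(P,P')&\to\Ext^1(X,X), & \dot f&\mapsto i\dot f p,\\
\End(X)&\to\Ext^1(P',P), & a&\mapsto pai .
\end{aligned}
\end{equation}

\subsection{Generic modifications}

When a rank $h$ is given, we call a torsion sheaf \emph{central} if it is isomorphic to $\cO_D^{\oplus h}$ for a divisor $D\ge0$.

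\begin{prop}\label{hecke-prop}
Let $B$ be a multiplicity-free bundle of rank $h$ and $T$ a torsion sheaf with $l_{\max}(T)\le h$. Let $H\subset\Hom(B,T)$ be the nonempty open set of surjections, and let $\rho:H\to\Bun_{[B]-[T]}$ send $u$ to $\ker u$.
\begin{enumerate}
\item[(1)] If $B$ is stable, then $\rho$ is smooth.
\item[(2)] If $T$ is not central, or if $h=1$, then the image of $\rho$ contains a dense open substack.
\item[(3)] In all cases the image of $\rho$ contains a multiplicity-free bundle.
\end{enumerate}
The analogues of (2) and (3) hold for the bundles $B^+\supset B$ with $B^+/B\simeq T$.
\end{prop}

\begin{proof}
Let $K=\ker u$. By \eqref{KS}, the annihilator of the image of $d\rho$ in $\End(K)$ consists of those $a$ for which $K\xrightarrow{a}K\hookrightarrow B$ extends to $B$. So $\rho$ is smooth at $u$ whenever every endomorphism of $B$ preserving $K$ is scalar. This proves (1).

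In (2) the case $h=1$ is trivial. Suppose $T$ is not central. At some point $x$ its partition $\la_1\ge\dots\ge\la_h\ge0$ is then not constant. Let $z$ be a local coordinate at $x$. Any basis $e_1,\dots,e_h$ of the stalk $B_x$ gives a kernel $K$ with $K_x=\bigoplus z^{\la_i}\cO_{C,x}e_i$. The image $W$ of $z^{-\la_h}K_x$ in the fiber $B|_x$ has dimension $j$ with $0<j<h$. An endomorphism preserving $K$ preserves $W$. By changing the basis we can make $W$ any $j$-dimensional subspace.

In a basis of $B|_x$ adapted to the stable summands, $\End(B)$ acts faithfully by diagonal matrices. Choose $W$ with all Pl\"ucker coordinates nonzero. If $\mathrm{diag}(a_1,\dots,a_h)$ preserves $W$, then all sums of $j$ of the $a_i$ coincide, so the matrix is scalar. Hence $\rho$ is smooth at some point, and (2) follows from irreducibility.

If $T=\cO_D^{\oplus h}$, the kernel is $B(-D)$. Together with (2) this gives (3). The last assertion follows by dualizing.
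\end{proof}

\subsection{Poisson structures on $A$ and $M$}

From now on $E_0,E_1,A,M$ are as in the Main Theorem, and $N=\det E_1\otimes(\det E_0)^{-1}$. Choose an affine cover $C=C_+\cup C_-$ with intersection $C_0$, and let $\int:\cO(C_0)\to H^1(\cO)=\CC$ be the natural map. A covector on $A$ is represented by a section $\psi$ of $\sHom(E_1,E_0)$ over $C_0$, with $\langle\psi,\dot\phi\rangle=\int\tr(\psi\dot\phi)$.

The sheaf of traceless endomorphisms of $E_i$ has no cohomology. So a section $a$ of $\sEnd(E_i)$ over $C_0$ is uniquely $P_+a+P_-a+\tr(a)/r$, with $P_\pm a$ traceless and regular on $C_\pm$. Put
\begin{equation}\label{Pi}
\wt\Pi_\phi(\psi)=\phi P_+(\psi\phi)-P_+(\phi\psi)\phi=P_-(\phi\psi)\phi-\phi P_-(\psi\phi).
\end{equation}
The two expressions agree on $C_0$. They define an element of $A$ that depends only on the class of $\psi$. For $E_1=E_0(D)$ this is the bivector of \cite[\S2.2]{HP}. The computation made there uses only that the two bundles are stable of equal rank, and it shows that $\wt\Pi$ projects to the Poisson structure $\Pi$ on $M$ constructed in \cite{Pol,HP17}. For completeness we repeat the argument of \cite[\S2.3]{HP} in our setting.

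\begin{prop}
$\wt\Pi$ is a Poisson structure on $A$, and $\det:A\to H^0(N)$ is a Casimir map.
\end{prop}

\begin{proof}
If $a_0$ is the traceless part of $a$, then $\int\tr(aP_+a)=\frac12\int\tr(a_0^2)$. This takes the same value for $a=\psi\phi$ and $a=\phi\psi$, so $\wt\Pi$ is alternating. The derivative of $\det$ along $\phi b-a\phi$ is $(\tr b-\tr a)\det\phi$, so $\det$ is Casimir. Consequently the Schouten bracket $[\wt\Pi,\wt\Pi]$ lies in $\bigwedge^3\ker(d\det)$, and it projects to $[\Pi,\Pi]=0$. Where $\det\phi\ne0$, the space $\ker(d\det)$ embeds into $TM$, so the bracket vanishes there. This open set is nonempty by Proposition \ref{hecke-prop}(3), applied to $E_1$ and $\cO_D$ with $D\in|N|$.
\end{proof}

\subsection{The image of the Poisson tensor}

For $\phi\in A$ put $X_\phi=\Cone(\phi)\simeq\coker\phi\oplus\ker\phi[1]$, with its triangle
\[
E_0\xrightarrow{\phi}E_1\xrightarrow{i}X_\phi\xrightarrow{p}E_0[1].
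\]
Let $\theta_0<\theta_1$ be the phases of $E_0,E_1$. The interval $J=(\theta_1,\theta_0+1)$ has length less than $1$. Fix an autoequivalence $\Psi$ as in (S3) that takes $E_1$ and $E_0[1]$ to vector bundles. The universal extension of $\Psi E_0[1]$ by $\Psi E_1$ gives a morphism
\[
q:M\to\cB:=\Bun_{[\Psi E_1]-[\Psi E_0]},\qquad\phi\mapsto\Psi X_\phi .
\]
Its differential is induced by the Kodaira--Spencer map $\kappa:A\to\Ext^1(X_\phi,X_\phi)$.

\begin{lemma}\label{smooth-lem}
For $\phi\ne0$ all phases of $X=X_\phi$ lie in $J$, and $\im\kappa=\Ext^1(X,X)_0$. In particular, $q$ is smooth.
\end{lemma}

\begin{proof}
If $X$ has a phase $\le\theta_1$, there is a nonzero map from $X$ to a stable $S$ of phase $\le\theta_1$. As $\Hom(E_0[1],S)=0$, its composition with $i$ is nonzero, hence an isomorphism. Then $i$ is split and $\phi=0$. The other end of $J$ is treated dually.

Now let $a\in\End(X)$ satisfy $pai=0$. Then $ai=ti$ for a scalar $t$, so $a-t$ factors through $p$. Since $\Hom(E_0[1],X)=0$, we get $a=t$. It remains to apply \eqref{KS}.
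\end{proof}

Let $\eta$ generate $H^1(\cO)$, and put $\eta_X=\eta\otimes\mathrm{id}_X\in\Ext^1(X,X)$. This is the deformation of $X$ obtained by tensoring with line bundles of degree zero.

\begin{prop}\label{image-prop}
Let $\phi\ne0$ and $X=X_\phi$. Then $\im\Pi_\phi=\ker\kappa/\CC\phi$. If $\det\phi\ne0$, then $\im\wt\Pi_\phi=\ker\kappa\cap\ker(d\det)$. If $\det\phi=0$, then $\eta_X\ne0$ and $\im\wt\Pi_\phi=\kappa^{-1}(\CC\eta_X)$.
\end{prop}

\begin{proof}
We compute $\Ext^1(X,X)$ as the \v Cech hypercohomology of
\[
\sHom(E_1,E_0)\to\sEnd(E_0)\oplus\sEnd(E_1)\to\sHom(E_0,E_1).
\]
A $1$-cocycle is a tuple $(b,a;f_+,f_-)$, with $b,a$ defined on $C_0$, $f_\pm$ defined on $C_\pm$, and $f_+-f_-=\phi b-a\phi$. The coboundaries are spanned by the tuples
\[
(\psi\phi,\phi\psi;0,0),\qquad(b_+-b_-,\ a_+-a_-;\ \phi b_+-a_+\phi,\ \phi b_--a_-\phi).
\]
The class $\kappa(\dot\phi)$ is represented by $(0,0;\dot\phi,\dot\phi)$.

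Take $b_\pm=\pm P_\pm(\psi\phi)$ and $a_\pm=\pm P_\pm(\phi\psi)$. We see that $\kappa(\wt\Pi_\phi\psi)$ is represented by $(g,g;0,0)$, where $g=\tr(\psi\phi)/r$. With a suitable normalization of $\eta$ this says
\begin{equation}\label{key1}
\kappa(\wt\Pi_\phi\psi)=\langle\psi,\phi\rangle\,\eta_X .
\end{equation}

Next suppose $\kappa(\dot\phi)=0$. Then $\dot\phi=\phi b_\pm-a_\pm\phi$ on $C_\pm$, where $b_+-b_-=\psi\phi$ and $a_+-a_-=\phi\psi$ for some $\psi$. Taking traces shows that $\langle\psi,\phi\rangle=0$ and that the functions $\tr b_\pm-\tr a_\pm$ glue to a constant $t$. The traceless parts of $b_+$ and $a_+$ are $P_+(\psi\phi)$ and $P_+(\phi\psi)$. Hence $\dot\phi=\wt\Pi_\phi\psi+(t/r)\phi$. Since $\kappa(\phi)=0$, this and \eqref{key1} give
\begin{equation}\label{key2}
\ker\kappa=\wt\Pi_\phi(\phi^\perp)+\CC\phi ,
\end{equation}
which is the first assertion.

If $\det\phi\ne0$, then $X$ is a torsion sheaf and $\eta_X=0$. So $\im\wt\Pi_\phi\subset\ker\kappa\cap\ker(d\det)$. Equality follows from \eqref{key2}, because $\phi\notin\ker(d\det)$.

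If $\det\phi=0$, then $\eta_X$ has nonzero trace on the summand $\ker\phi[1]$. By \eqref{key1} we have $\ker\wt\Pi_\phi\subset\phi^\perp$, so $\phi\in\im\wt\Pi_\phi$ by skew-symmetry. Now \eqref{key1} and \eqref{key2} give the last assertion.
\end{proof}

\section{Symplectic leaves}\label{sec:leaves}

We recognize leaves by the following standard observation.

\begin{lemma}\label{recog-lem}
Suppose a smooth Poisson variety is partitioned into subsets, each of which is the image of a smooth connected variety under a morphism whose differential is everywhere an isomorphism onto the image of the Poisson tensor. Then these subsets are the symplectic leaves, and they are smooth locally closed subvarieties.
\end{lemma}

\begin{proof}
Each subset is an open part of one leaf, in the topology of the leaf. Since leaves are connected, each subset is a whole leaf $F$. Being constructible, $F$ contains a smooth nonempty open subset of its closure. Local Hamiltonian flows preserve $F$ and its closure, and they act transitively on $F$. So $F$ is smooth and open in its closure.
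\end{proof}

\subsection{Non-emptiness and connectedness of $F_X$}

For $X\in D^b(C)$ put $F_X=\{\phi\in M:X_\phi\simeq X\}$.

\begin{prop}\label{leaves-M}
The nonempty $F_X$ are the symplectic leaves of $M$. They are smooth and connected, of dimension $\dim A-\dim\End(X)$.
\end{prop}

\begin{proof}
The set $F_X$ is the preimage under the smooth morphism $q$ of the residual gerbe of $\Psi X$. So it is smooth and locally closed, with tangent space $\ker\kappa/\CC\phi=\im\Pi_\phi$. Lemma \ref{smooth-lem} gives its dimension.

For connectedness we argue as in \cite[\S3.2]{HP}. The injective maps $\Psi E_1\to\Psi X$ with stable cokernel form an open subset of a vector space. By (S2) every such cokernel is $\Psi E_0[1]$, so this irreducible variety maps onto $F_X$. Now apply Lemma \ref{recog-lem}.
\end{proof}

For a stable $S$ of phase $\theta\in J$ we set
\[
h_X(S)=\chi(E_1,S)-\chi(X_{<\theta},S).
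\]

\begin{theorem}\label{nonempty-thm}
Let $(K,Q)\not\simeq(E_0,E_1)$ be coherent sheaves with $[Q]-[K]=[E_1]-[E_0]$, and let $X=Q\oplus K[1]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $F_X$ is nonempty;
\item[(ii)] the inequalities \eqref{main-ineq} hold for all stable sheaves $S$;
\item[(iii)] all phases of $X$ lie in $J$, and $l(\la(X,S))\le h_X(S)$ whenever $\la(X,S)$ is nonempty.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). This holds because $K$ is a subsheaf of $E_0$ and $Q$ is a quotient of $E_1$.

(ii)$\Rightarrow$(iii). The inequalities show that the phases of $K$ are $\le\theta_0$ and those of $Q$ are $\ge\theta_1$. They also give $\hom(Q,\cO_x)\le r$ for all $x$, so $\rk K=\rk Q\le r$.

Suppose $Q_{\theta_1}\ne0$. Its stable quotients must be isomorphic to $E_1$, so the bound on $\hom(Q,\cO_x)$ forces $Q\simeq E_1$. Then $[K]=[E_0]$, and the bound on the phases of $K$ gives $K\simeq E_0$. Similarly, $K_{\theta_0}\ne0$ gives $K\simeq E_0$ and then $Q\simeq E_1$. This pair is excluded, so the phases of $X$ lie in $J$.

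If $S$ is a stable sheaf of phase $\theta\in J$, then $\hom(Q,S)=\chi(X_{<\theta},S)+l(\la(X,S))$. So the second inequality in \eqref{main-ineq} is the one required for $S$. If $S[1]$ has phase $\theta+1\in J$, then $[X]=[E_1]-[E_0]$ gives
\[
h_X(S[1])=\chi(S,E_0)-\chi(S,K_{>\theta}).
\]
Since $\hom(S,K)=\chi(S,K_{>\theta})+l(\la(K,S))$, the first inequality in \eqref{main-ineq} is the one required for $S[1]$.

(iii)$\Rightarrow$(i). Let $\sigma_1<\dots<\sigma_m$ be the phases of $X$. Starting from $B_0=E_1$, we construct multiplicity-free objects $B_i$ with phase in $(\sigma_i-1,\sigma_i)$ and exact triangles
\[
B_i\to B_{i-1}\to X_{\sigma_i}\to B_i[1].
\]
Suppose $B_{i-1}$ is given. Its phase lies in $(\sigma_i-2,\sigma_i)$. For a stable $S$ occurring in $X_{\sigma_i}$ we have $\chi(B_{i-1},S)=h_X(S)\ge1$, so the phase in fact lies in $(\sigma_i-1,\sigma_i)$. Thus $\Phi_{\sigma_i}$ takes $B_{i-1}$ to a multiplicity-free bundle of rank $h=h_X(S)$, and it takes $X_{\sigma_i}$ to a torsion sheaf with $l_{\max}\le h$. Proposition \ref{hecke-prop}(3) provides $B_i$.

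The object $B_m$ has class $[E_0]$, and its phase lies in the interval $(\sigma_m-1,\sigma_m)$, which contains $\theta_0$. Hence $B_m\simeq E_0$. By the octahedral axiom and induction, $\Cone(B_i\to B_0)$ is an extension of $X_{<\sigma_i}$ by $X_{\sigma_i}$. It splits, because $\Ext^1(X_{<\sigma_i},X_{\sigma_i})=\Hom(X_{\sigma_i},X_{<\sigma_i})^*=0$. So the composition $\phi:E_0\simeq B_m\to B_0=E_1$ has cone $X$, and in particular $\phi\ne0$.
\end{proof}

When $X$ is a torsion sheaf we have $h_X(\cO_x)=r$, and we recover the condition $l_{\max}(X)\le r$ of \cite{HP}.

\subsection{Stratification of $M$}

Let $S_1,\dots,S_s$ be the stable objects with $\la(X,S_a)$ nonempty. The \emph{type} of $X$ is the unordered list $\tau$ of the pairs $(\sigma_a,\la^a)=(\theta(S_a),\la(X,S_a))$. It determines the rank and degree of $X$ and the numbers $h_X(S_a)$. We call $\tau$ \emph{admissible} if the rank is $0$, the degree is $\deg N$, all $\sigma_a$ lie in $J$, and $l(\la^a)\le h_X(S_a)$ for all $a$. There are finitely many admissible types, since the vectors $(\rk S_a,\deg S_a)$ lie in a fixed strictly convex cone and the total class is fixed.

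The isomorphism classes of objects of type $\tau$ form a smooth variety $\Sigma'_\tau$. It is the quotient of the space of pairwise distinct $(S_1,\dots,S_s)$, an open subset of $C^s$, by a free action of a finite group. Let $\Sigma_\tau\subset\Sigma'_\tau$ be given by
\[
\bigotimes_a(\det S_a)^{|\la^a|}\simeq N .
\]
For admissible $\tau$ this is a fiber of a smooth map to $\Pic(C)$. It is nonempty of dimension $s-1$, because no component of a fiber of $(x_a)\mapsto\sum|\la^a|x_a$ lies in a diagonal.

\begin{theorem}\label{strat-thm}
The set $M_\tau$ of $\phi\in M$ with $X_\phi$ of type $\tau$ is nonempty if and only if $\tau$ is admissible. In that case $M_\tau$ is a smooth locally closed subvariety, and $\phi\mapsto X_\phi$ is a smooth surjective morphism $M_\tau\to\Sigma_\tau$ whose fibers are symplectic leaves.
\end{theorem}

\begin{proof}
The first assertion and the surjectivity follow from Theorem \ref{nonempty-thm}.

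The bundles $\Psi X$ with $X$ of type $\tau$ lie in one Harder--Narasimhan stratum. With the determinant left free, this stratum maps smoothly onto a product of stacks of semistable bundles. By (S3) the factors are stacks of torsion sheaves. In each factor, the sheaves with a given list of partitions form a locally closed substack, smooth over the corresponding configuration space of points: in local coordinates they are the matrices of a given Jordan type, modulo conjugation. So the bundles in question form a locally closed substack that is smooth over $\Sigma'_\tau$. Restricting to $\Sigma_\tau$ gives a locally closed substack of $\cB$, smooth over $\Sigma_\tau$. Its preimage under the smooth morphism $q$ is $M_\tau$.
\end{proof}

\subsection{Symplectic leaves in $A$}

Let $T$ be a torsion sheaf with $F_T\ne\emptyset$, and let $s\in H^0(N)$ be a section whose divisor is the cycle of $T$. Put
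\[
F_{T,s}=\{\phi\in A:\ \det\phi=s,\ \coker\phi\simeq T\}.
\]
This is an \'etale $\mu_r$-torsor over $F_T$. If $T\simeq\cO_D^{\oplus r}$, the image of $\phi$ must be $E_1(-D)$. So $F_T$ is a point and $F_{T,s}$ consists of $r$ points.

\begin{prop}\label{conn-prop}
If $T$ is not of the form $\cO_D^{\oplus r}$, then $F_{T,s}$ is connected.
\end{prop}

\begin{proof}
Let $H$ be the variety of surjections $E_1\to T$. The morphism $\rho:H\to\Bun_{[E_0]}$ is smooth by Proposition \ref{hecke-prop}(1).

We first show that some kernel is unstable. At a point $x$ where the partition $\la_1\ge\dots\ge\la_r\ge0$ of $T$ is not constant, trivialize $E_1$ and move the lattice $\bigoplus z^{\la_i}\cO_{C,x}$ by $GL_r(\CC)$. We get a family of distinct subsheaves of $E_1$ with quotient $T$, parametrized by a flag variety of positive dimension. If they were all stable, this flag variety would map injectively to $F_T$. But $F_T$ lies in the affine open subset $\{\ell(\det\phi)\ne0\}$ of $M$, where $\ell$ is a linear form with $\ell(s)\ne0$. This is a contradiction.

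A bundle of class $[E_0]$ is unstable exactly when it has a nonzero traceless endomorphism. The sheaf of traceless endomorphisms has Euler characteristic zero, so this condition is locally the vanishing of a determinant. The unstable locus in $H$ is therefore a nonempty hypersurface. Since $\rho$ is smooth, its image meets a Harder--Narasimhan stratum of codimension one. Thus some kernel is $K'\oplus K''$, with $K',K''$ semistable and $\chi(K',K'')=1$. Both summands are stable, and $r'=\rk K'$ is prime to $r$ because $\chi(K',E_0)=1$.

Let $K_t$ be the extension of $K''$ by $K'$ with class $te$, where $e$ spans $\Ext^1(K'',K')$. The bundle $K_1=\tw_{K''}(K')$ is stable, hence isomorphic to $E_0$. For $t\ne0$ there is an isomorphism $g_t:K_1\to K_t$ acting by $t$ on $K'$ and by $1$ on $K''$. By smoothness of $\rho$, for small $t$ there is a holomorphic family of embeddings $\iota_t:K_t\to E_1$ with cokernel $T$. Then $\phi_t=\iota_tg_t$ satisfies
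\[
\det\phi_t=t^{r'}c(t)\,s,\qquad c(0)\ne0 .
\]
When $t$ goes once around a small circle, the point $(t^{r'}c(t))^{-1/r}\phi_t$ of $F_{T,s}$ gets multiplied by $e^{-2\pi ir'/r}$, a generator of $\mu_r$. As $F_T$ is connected, so is $F_{T,s}$.
\end{proof}

If $F_X\ne\emptyset$ and $X$ is not a torsion sheaf, put
\[
\wt F_X=\{\phi\in A\setminus0:\ X_\phi\otimes L\simeq X\text{ for some }L\in\Pic^0(C)\}.
\]

\begin{theorem}\label{leaves-A}
The symplectic leaves of $A$ are the origin, the sets $F_{T,s}$ with $T\not\simeq\cO_D^{\oplus r}$, the individual points of the sets $F_{T,s}$ with $T\simeq\cO_D^{\oplus r}$, and the sets $\wt F_X$. All of them are smooth and locally closed, and $\dim\wt F_X=\dim F_X+2$.
\end{theorem}

\begin{proof}
These sets partition $A$, and we check the hypothesis of Lemma \ref{recog-lem}. The tangent space to $F_{T,s}$ is $\ker\kappa\cap\ker(d\det)$. So Propositions \ref{image-prop} and \ref{conn-prop} take care of the injective morphisms.

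Since $X_\phi$ has rank zero, tensoring with $L\in\Pic^0(C)$ preserves both its class and its type. We get a morphism
\[
q':(A\setminus0)\times\Pic^0(C)\to\cB,\qquad(\phi,L)\mapsto\Psi(X_\phi\otimes L).
\]
By Lemma \ref{smooth-lem} it is smooth, even for fixed $L$. Let $G_X$ be the preimage of the residual gerbe of $\Psi X$. Then $G_X$ is smooth over $\Pic^0(C)$. Its fibers are the punctured cones over the leaves $F_{X\otimes L^{-1}}$, which are connected, and nonempty by Theorem \ref{nonempty-thm}. So $G_X$ is smooth and connected of dimension $\dim F_X+2$.

The tangent space to $G_X$ consists of the pairs $(\dot\phi,t)$ with $\kappa(\dot\phi)+t\eta_{X_\phi}=0$. By Proposition \ref{image-prop} it projects isomorphically onto $\im\wt\Pi_\phi$. The image of $G_X$ in $A$ is $\wt F_X$.
\end{proof}

\section{Closures of leaves}\label{sec:closures}

\subsection{Degenerations of vector bundles}

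For vector bundles $X,Y$ we write $X\dg Y$ if $Y$ lies in the closure of $X$ in the stack of bundles. Equivalently, there is a bundle on $C\times\Delta$, where $(\Delta,0)$ is a smooth affine pointed curve, whose fiber is $Y$ at $0$ and $X$ elsewhere. This relation is transitive and implies $[X]=[Y]$. We recall two standard facts.
\begin{enumerate}
\item[(D1)] A bundle degenerates to the associated graded of any filtration by subbundles.
\item[(D2)] For semistable $X,Y$ we have $X\dg Y$ if and only if $\gr X\simeq\gr Y$ and $|\la(X,S)|_j\le|\la(Y,S)|_j$ for all $S$ and $j$. Via (S3), this is the closure order on nilpotent orbits.
\end{enumerate}

In this section semistable summands are indexed by slopes, and $\theta(\mu)$ denotes the phase corresponding to the slope $\mu$. Let $X,Y$ have the same rank and degree. For real $\mu$ put
\[
p_X(\mu)=\deg X_{>\mu}-\mu\rk X_{>\mu},\qquad\delta(\mu)=p_Y(\mu)-p_X(\mu).
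\]
Thus $p_X(\mu)$ is the maximum of $\deg-\mu\rk$ on the subsheaves of $X$, and $\delta$ is a continuous piecewise linear function with compact support. If $S$ is stable of slope $\mu$, we put
\[
h(\mu)=\chi(S,Y_{>\mu})-\chi(S,X_{>\mu})=\delta(\mu)\rk S .
\]
We have $\hom(S^{(j)},X)=j\chi(S,X_{>\mu})+|\la(X,S)|_j$. So the condition that $\hom(Z,X)\le\hom(Z,Y)$ for all bundles $Z$ reads
\begin{equation}\tag{H}\label{H}
|\la(X,S)|_j\le j\,h(\mu(S))+|\la(Y,S)|_j\quad\text{for all stable bundles $S$ and all }j\ge1 .
\end{equation}
It implies $\delta\ge0$.

\begin{definition}
Assume \eqref{H}. A \emph{gap} is a connected component $I=(\alpha,\beta)$ of the set $\{\delta>0\}$. We denote by $X_I,Y_I$ the sums of the summands with slopes in $I$. The gap is \emph{rigid} if
\[
|\la(X,S)|-|\la(Y,S)|=h(\mu(S))\,\la_1(X,S)
\]
for all stable $S$ with $\mu(S)\in I$. In that case $\Theta_I$ denotes the composition of the functors $\tw_S^{\la_1(X,S)}$ for these $S$, applied in order of decreasing slope.
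\end{definition}

The gaps correspond to the regions enclosed between the two Harder--Narasimhan polygons.

\begin{theorem}\label{deg-thm}
Let $X,Y$ be vector bundles on $C$ of the same rank and degree. Then $X\dg Y$ if and only if \eqref{H} holds and one can choose, for each gap $I=(\alpha,\beta)$, polystable bundles $U_I$ of slope $\alpha$ and $W_I$ of slope $\beta$ so that:
\begin{enumerate}
\item[(a)] $[X_I]=[U_I]+[Y_I]+[W_I]$ in $K_0(C)$ for every gap $I$;
\item[(b)] if $\delta(\mu)=0$, then $\gr Y_\mu\simeq\gr X_\mu\oplus U_I\oplus W_{I'}$, where $I$ is the gap beginning at $\mu$ and $I'$ is the gap ending at $\mu$ (a term is omitted if there is no such gap);
\item[(c)] $\Theta_I(W_I)\simeq U_I[1]$ for every rigid gap $I$.
\end{enumerate}
\end{theorem}

By (b) there are only finitely many candidates for $U_I$ and $W_I$.

\subsection{The case of one gap}

\begin{prop}\label{gap-prop}
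Let $Y=U\oplus Y'\oplus W$, where $U,W$ are nonzero semistable bundles of slopes $\alpha<\beta$. Suppose that the slopes of $X$ and $Y'$ lie in $I=(\alpha,\beta)$, that $[X]=[Y]$, that \eqref{H} holds, and that $\delta>0$ on $I$. If $I$ is not rigid, then $X\dg Y$. If $I$ is rigid, then $X\dg Y$ if and only if $\Theta_I(\gr W)\simeq(\gr U)[1]$.
\end{prop}

\begin{proof}
\emph{Step 1: partitions.} Let $S$ be stable of slope $\mu\in I$, and put $h=h(\mu)\ge1$, $\la=\la(X,S)$, $\la^Y=\la(Y,S)$. Split $\la$ into $\la^+=(\la_1,\dots,\la_h)$ and $\nu=(\la_{h+1},\la_{h+2},\dots)$. For $j\le\nu_1$ we have $|\la|_j=jh+|\nu|_j$. So \eqref{H} gives
\begin{equation}\label{nu-ineq}
|\nu|_j\le|\la^Y|_j
\end{equation}
for $j\le\nu_1$, and hence for all $j$. In particular $e(S):=|\la^Y|-|\nu|\ge0$. Since $|\la|-|\la^Y|=\la_1+\dots+\la_h-e(S)$, the gap is rigid exactly when $e(S)=0$ and $\la_1=\la_h$ for every $S$.

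Let $\bar\nu=(\nu_1+e(S),\nu_2,\dots)$. Then $|\bar\nu|_j\le|\la^Y|_j$ for all $j$. For $j\le\nu_1$ this is \eqref{nu-ineq}. Beyond $\nu_1$ the left side grows by one at each step, and the right side by at least one, until they reach their common total. By (D2), the bundle with partitions $\bar\nu$ degenerates to $Y'$. So in Steps 2 and 3, where we construct degenerations, we may assume $\la^Y=\bar\nu$.

\emph{Step 2: a chain of modifications.} Let $\mu_1>\dots>\mu_m$ be the slopes of $X\oplus Y'$, and let $\mu_0=\beta$. Starting from $B_0=W[-1]$ and $V_0=W$, we construct exact triangles
\begin{equation}\label{chain}
B_i\to X_{\ge\mu_i}\to V_i\to B_i[1].
\end{equation}
Here $V_i$ is a bundle with a filtration whose quotients are $W,Y_{\mu_1},\dots,Y_{\mu_i}$. For $i\ge1$ the object $B_i$ is semistable with phase in $(\theta(\mu_i)-1,\theta(\mu_i))$.

Suppose the triangle for $i-1$ is given, and put $\mu=\mu_i$, $\Phi=\Phi_{\theta(\mu)}$. The phase of $B_{i-1}$ differs from $\theta(\mu)$ by less than $1$. Also $\chi(B_{i-1},S)=h(\mu)>0$ for $S$ stable of slope $\mu$. Hence $B=\Phi B_{i-1}$ is a semistable bundle of rank $h=h(\mu)$.

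Write $\Phi X_\mu=T^+\oplus T$, where $T^+$ and $T$ are the torsion sheaves with partitions $\la^+$ and $\nu$. The sheaf $\Phi Y_\mu$ contains $T$, with quotient $\cO_{D'}$ for $D'=\sum e(S)x_S$. Suppose we have exact sequences
\begin{equation}\label{modif}
0\to B\to B^+\to T^+\to0,\qquad0\to B^-\to B^+\to\cO_{D'}\to0
\end{equation}
with $B^\pm$ semistable bundles; they are supplied in Step 3. Lift the map $B^+\to\cO_{D'}$ to $\Phi Y_\mu$. The sheaf $B^+\oplus T$ then contains $B$ with quotient $\Phi X_\mu$, and it contains $B^-$ with quotient $\Phi Y_\mu$. With $B_i=\Phi^{-1}B^-$ and $R=\Phi^{-1}(B^+\oplus T)$, we obtain triangles
\[
B_{i-1}\to R\to X_\mu\to,\qquad B_i\to R\to Y_\mu\to .
\]
Complete the composition $V_{i-1}\to B_{i-1}[1]\to R[1]$ to a triangle $R\to X'\to V_{i-1}\to R[1]$. By the octahedral axiom $X'$ is an extension of $X_\mu$ by $X_{>\mu}$. This extension splits, so $X'\simeq X_{\ge\mu}$. By the same axiom, the cone $V_i$ of $B_i\to R\to X'$ is an extension of $V_{i-1}$ by $Y_\mu$. This gives \eqref{chain}.

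The last object $B_m$ has class $[U]$. Its phase lies in $(\theta(\mu_m)-1,\theta(\mu_m))$, which contains $\theta(\alpha)$. So $B_m$ is a semistable bundle of slope $\alpha$, and \eqref{chain} for $i=m$ is an exact sequence of bundles. By (D1),
\begin{equation}\label{chain-deg}
X\dg B_m\oplus Y'\oplus W .
\end{equation}
Note that the construction applies to any semistable bundle of class $[W]$ in place of $W$.

\emph{Step 3: existence of degenerations.} Suppose $I$ is rigid. Then $D'=0$ and $T^+=\cO_D^{\oplus h}$, where $D=\sum\la_1(X,S)x_S$. We take $B^-=B^+=B(D)$, which gives $B_m=\Theta_I(W)[-1]$. Apply \eqref{chain-deg} with $W$ replaced by the bundle $W^\circ$ that has $\gr W^\circ=\gr W$ and whose partitions have at most one part. The partitions of $\Theta_I(W^\circ)$ also have at most one part. If $\Theta_I(\gr W)\simeq(\gr U)[1]$, then (D2) gives $\Theta_I(W^\circ)[-1]\dg U$ and $W^\circ\dg W$. Thus $X\dg Y$.

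Suppose $I$ is not rigid, and assume first that $W$ is multiplicity-free. By Proposition \ref{hecke-prop}(3), all $2m$ modifications \eqref{modif} can be chosen with multiplicity-free results. By Step 1, at least one of them is by a non-central sheaf or takes place in rank one. Consider the last such modification. By Proposition \ref{hecke-prop}(2), its result can be chosen freely in a dense open substack of the bundles of the appropriate class. All later modifications are central, so they are given by autoequivalences. Hence \eqref{chain-deg} holds for all $B_m$ in a dense open substack of $\Bun_{[U]}$.

The condition \eqref{chain-deg} is closed in $B_m$, so it holds for $B_m=U$. It is also closed in $W$, and multiplicity-free bundles are dense in $\Bun_{[W]}$. So $X\dg Y$ for arbitrary $W$.

\emph{Step 4: the obstruction.} Suppose $I$ is rigid and $X\dg Y$, and let $\cX_0$ be a family on $C\times\Delta$ realizing this. Let $B_0,\dots,B_m=\Theta_I(W)[-1]$ be the objects constructed in the rigid case from the given $W$. We claim that for each $i$ there is a perfect complex $\cX_i$ on $C\times\Delta$ with fibers
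\[
X_{<\mu_i}\ \text{ at }t\ne0,\qquad Y_{<\mu_i}\oplus B_i[1]\ \text{ at }t=0 .
\]
This holds for $i=0$. Given $\cX_{i-1}$, let $\mu,\Phi,B,h,D$ be as above. By \eqref{nu-ineq} and $e(S)=0$ we have $\la^Y_1\le\nu_1\le\la_1$. So both $\Phi X_\mu$ and $\Phi Y_\mu$ are $\cO_D$-modules. By rigidity, the length of the first exceeds that of the second by $h\deg D$.

The fibers of $\Phi\cX_{i-1}$ are $\Phi X_{<\mu}\oplus\Phi X_\mu$ and $\Phi Y_{<\mu}\oplus\Phi Y_\mu\oplus B[1]$. Here $\Phi X_{<\mu}$, $\Phi Y_{<\mu}$ and $B$ are bundles, and $\rk\Phi Y_{<\mu}=\rk\Phi X_{<\mu}+h$. Thus $\Phi\cX_{i-1}$ has Tor-amplitude in $[-1,0]$ and is represented by a map of bundles $f:\cV^{-1}\to\cV^0$. Moreover, the length of $\coker(f_t)\otimes\cO_D$ does not depend on $t$. It follows that the map
\[
\cV^{-1}(D)\to\cV^0(D)|_{D\times\Delta}
\]
induced by $f$ has image and cokernel flat over $\Delta$. Its kernel $\cV'$ is then flat over $\Delta$, with fibers
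\[
\cV'_t=\{v\in\cV^{-1}_t(D):f_t(v)\in\cV^0_t\}.
\]
So $\cV'$ is a bundle, and $f$ maps it to $\cV^0$. On each fiber the new map has kernel $\ker(f_t)(D)$. Its cokernel is $\coker(f_t)$ modulo torsion, because that torsion is an $\cO_D$-module. Therefore $\cX_i=\Phi^{-1}[\cV'\to\cV^0]$ has the required fibers.

Now consider $\mathcal Z=\Phi_{\theta(\alpha)}\cX_m$. Its fibers at $t\ne0$ vanish, and its fiber at $0$ is $T_1\oplus T_2[1]$ for the torsion sheaves $T_1=\Phi_{\theta(\alpha)}U$ and $T_2=\Phi_{\theta(\alpha)}B_m$. So the cohomology sheaves of $\mathcal Z$ have finite length. The fiber at $0$ is the cone of multiplication on $\mathcal Z$ by a local parameter of $\Delta$. Hence at each point of $C$ the alternating sum of the lengths of its cohomology is zero. This means that $T_1$ and $T_2$ have the same cycle, that is, $\gr U\simeq\Theta_I(\gr W)[-1]$.
\end{proof}

\subsection{The general case}

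\begin{lemma}\label{glue-lem}
Let $Y$ have an increasing filtration by subbundles with successive quotients $Y^1,\dots,Y^m$. Suppose that $X^i\dg Y^i$, and that for $i<j$ the slopes of $X^i$ exceed those of $X^j$. Then $\bigoplus X^i\dg Y$.
\end{lemma}

\begin{proof}
By induction we may take $m=2$. Realize the two degenerations by families $\cX^1,\cX^2$ over the product of two affine pointed curves. Since $H^1$ is the top cohomology on $C$, the extension class of $Y$ lifts to an extension of $\cX^2$ by $\cX^1$. Its general fiber splits, because $\Ext^1(X^2,X^1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg-thm}]
Suppose $X\dg Y$. Condition \eqref{H} follows from semicontinuity. The Harder--Narasimhan filtration of the generic fiber of the family extends to a filtration with quotients flat over $\Delta$. In the special fiber we get subsheaves $Y^{>\mu}\subset Y^{\ge\mu}\subset Y$ with the same ranks and degrees as $X_{>\mu}\subset X_{\ge\mu}$.

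Let $\delta(\mu)=0$. Then both subsheaves maximize $\deg-\mu\rk$, so
\[
Y_{>\mu}\subset Y^{>\mu}\subset Y^{\ge\mu}\subset Y_{\ge\mu},
\]
and the three successive quotients are zero or semistable of slope $\mu$. The middle one is a degeneration of $X_\mu$, so it has the same $\gr$. The outer ones have ranks $\delta'(\mu+)$ and $-\delta'(\mu-)$. They are therefore nonzero exactly when a gap $I$ begins at $\mu$, respectively a gap $I'$ ends at $\mu$. Denote them by $U'_I$ and $W'_{I'}$, and set $U_I=\gr U'_I$, $W_{I'}=\gr W'_{I'}$. This gives (b).

For a gap $I=(\alpha,\beta)$, the bundle $Y^{>\alpha}/Y^{\ge\beta}\simeq W'_I\oplus Y_I\oplus U'_I$ is a degeneration of $X_I$. This gives (a). On $I$ the function $\delta$ of this pair agrees with that of $(X,Y)$, so Proposition \ref{gap-prop} gives (c).

Conversely, assume \eqref{H} and (a)--(c). Let $\delta(\mu)=0$ and let $S$ be stable of slope $\mu$. Then $|\la(X,S)|_j\le|\la(Y,S)|_j$ for all $j$. Let $\pi$ be the partition formed by the first $|\la(X,S)|$ boxes of $\la(Y,S)$, read column by column. Then
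\[
|\pi|_j=\min\big(|\la(Y,S)|_j,\,|\la(X,S)|\big)\ge|\la(X,S)|_j .
\]
Cutting each cyclic summand in three, we see that a torsion module of type $\la(Y,S)$ has a three-step filtration with middle quotient of type $\pi$. The remaining length can be divided in any way between the outer quotients. So by (b) and (D2), $Y_\mu$ has a filtration with successive quotients $U'_I,\ Y^\circ_\mu,\ W'_{I'}$, where
\[
\gr U'_I=U_I,\qquad X_\mu\dg Y^\circ_\mu,\qquad\gr W'_{I'}=W_{I'} .
\]

Refine the Harder--Narasimhan filtration of $Y$ accordingly and regroup its terms. We get a filtration whose quotients are the bundles $Y^\circ_\mu$ for the zeros $\mu$ of $\delta$ and the bundles $W'_I\oplus Y_I\oplus U'_I$ for the gaps $I$, in order of decreasing slope. By (a), each quotient has the same class as the corresponding summand $X_\mu$ or $X_I$ of $X$. Hence the function $\delta$ of the pair $(X_I,\,W'_I\oplus Y_I\oplus U'_I)$ agrees on $I$ with that of $(X,Y)$, and Proposition \ref{gap-prop} applies to this pair. By (c) it gives $X_I\dg W'_I\oplus Y_I\oplus U'_I$. Lemma \ref{glue-lem} finishes the proof.
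\end{proof}

\begin{corollary}\label{closure-cor}
The closure of a leaf $F_X$ of $M$ is the union of the leaves $F_Y$ for which the pair $(\Psi X,\Psi Y)$ satisfies the conditions of Theorem \ref{deg-thm}. In $A$, the closure of $F_{T,s}$ is the union of the $F_{T',s}$ with $F_{T'}\subset\overline{F_T}$. The closure of $\wt F_X$ is the union of the origin and the $\wt F_Y$ with $F_Y\subset\overline{F_X}$.
\end{corollary}

\begin{proof}
Taking preimages under an open map commutes with taking closures. Applied to $q$, this gives the first assertion. The second follows because $\det^{-1}(s)$ is closed in $A$ and is an \'etale covering of its image in $M$. Applied to $q'$, the same remark shows that the closure of $G_X$ in $(A\setminus0)\times\Pic^0(C)$ is the union of the $G_Y$ with $\Psi X\dg\Psi Y$. The projection to $A\setminus0$ is proper and $\wt F_X$ is a cone, so the third assertion follows.
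\end{proof}

\begin{example}
Take $X=\cO^{\oplus n}$. For $Y$ of rank $n$ and degree zero, \eqref{H} says that $h^0(Y)\ge n$. If $Y$ is unstable there is one gap. Given \eqref{H}, it is rigid exactly when $Y=U\oplus\cO^{\oplus(n-h)}\oplus W$, with $W$ and $U$ semistable of degrees $h>0$ and $-h$. So the limits of $\cO^{\oplus n}$ are the bundles with trivial determinant and $h^0\ge n$, except that bundles of this special form must also satisfy
\[
\gr U\simeq\gr\ker\big(H^0(W)\otimes\cO\to W\big).
\]
For instance, let $L_1,L_2$ be line bundles of degree $2$ and $L_3,L_4$ line bundles of degree $-2$. Then $\cO^{\oplus4}\dg\bigoplus L_i$ if and only if $L_3\oplus L_4\simeq L_1^{-1}\oplus L_2^{-1}$. Conditions \eqref{H}, (a) and (b) require only $\bigotimes L_i\simeq\cO$. Thus (c) cannot be dropped.
\end{example}

\section{Relation to Feigin--Odesskii Poisson structures}\label{sec:FO}

Let $\xi$ be a stable bundle of rank $k$ and degree $n>0$. By $q_{n,k}$ we mean the Poisson structure on $\PP\Ext^1(\xi,\cO)$ of \cite{FO,Pol}. Let $\theta$ be the phase of a semistable bundle of rank $k+1$ and degree $n$. Then $E_1=\Phi_\theta(\cO)$ and $E_0=\Phi_\theta(\xi)[-1]$ are stable bundles of the same rank $n/\gcd(n,k+1)$, with $\deg E_0<\deg E_1$. The induced isomorphism
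\[
\PP\Ext^1(\xi,\cO)\simeq\PP\Hom(E_0,E_1)
\]
is Poisson, by the invariance of these structures under compositions of spherical twists \cite[Theorem 5.1]{HP}. So the Main Theorem applies to every $q_{n,k}$. We may take $\Psi=\Phi_\theta^{-1}$, and then $\Psi X_\phi$ is the middle term of the extension.

\begin{corollary}\label{FO-cor}
The symplectic leaves of $q_{n,k}$ correspond bijectively to the bundles $V$ of rank $k+1$ with $\det V\simeq\det\xi$, all of whose slopes lie in $(0,n/k)$, such that
\[
\hom(V,S)\le\deg S\quad\text{for every stable $S$ with }0<\mu(S)<n/k .
\]
The leaf of $V'$ lies in the closure of the leaf of $V$ if and only if $(V,V')$ satisfies the conditions of Theorem \ref{deg-thm}.
\end{corollary}

\begin{proof}
The conditions are necessary by Lemma \ref{smooth-lem} and because $\Hom(\xi,S)=0$, so that $\Hom(V,S)$ embeds in $H^0(S)$. They are sufficient by Theorem \ref{nonempty-thm}, since $\hom(V,S)=\chi(V_{<\mu(S)},S)+l(\la(V,S))$ and $\chi(\cO,S)=\deg S$. The last assertion is Corollary \ref{closure-cor}.
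\end{proof}

\begin{remark}\label{counter-rem}
The condition on slopes says that the vertices of the Harder--Narasimhan polygon of $V$, other than its ends, lie strictly inside the triangle with vertices $(0,0)$, $(k,n)$, $(k+1,n)$. Together with the condition on $\det V$, this is the criterion stated in \cite[Theorem C]{Ch1}. It implies that the numbers $\deg S-\chi(V_{<\mu(S)},S)$ are positive, so it is sufficient when every partition $\la(V,S)$ has at most one part.

In general it is not sufficient. Let $(n,k)=(5,2)$ and $V=L_1\oplus L_2^{\oplus2}$, with line bundles of degrees $\deg L_i=i$ and $\det V\simeq\det\xi$. The slopes of $V$ lie in $(0,5/2)$. But $\hom(V,L_2)=3>\deg L_2$, so $V$ is not an extension of $\xi$ by $\cO$.
\end{remark}

\begin{thebibliography}{HP17}
\bibitem[At]{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.
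\bibitem[Be]{Be} A.~Beauville, \emph{Limits of the trivial bundle on a curve}, \'Epijournal G\'eom. Alg\'ebrique 2 (2018), Art.~9.
\bibitem[BK]{BK} I.~Burban, B.~Kreu\ss ler, \emph{Derived categories of irreducible projective curves of arithmetic genus one}, Compos. Math. 142 (2006).
\bibitem[Ch1]{Ch1} A.~Chirvasitu, \emph{Symplectic leaves in projective spaces of bundle extensions}, arXiv:2401.01252 (we refer to the arXiv text).
\bibitem[Ch2]{Ch2} A.~Chirvasitu, \emph{Bundle-extension inverse problems over elliptic curves}, arXiv:2407.07344.
\bibitem[CKS]{CKS} A.~Chirvasitu, R.~Kanda, S.~P.~Smith, \emph{The symplectic leaves for the elliptic Poisson bracket on projective space defined by Feigin--Odesskii and Polishchuk}, J. Symplectic Geom. 23 (2025), 1025--1107.
\bibitem[FO]{FO} B.~L.~Feigin, A.~V.~Odesskii, \emph{Vector bundles on elliptic curve and Sklyanin algebras}, arXiv:q-alg/9509021.
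\bibitem[FM]{FM} R.~Friedman, J.~W.~Morgan, \emph{On the converse to a theorem of Atiyah and Bott}, J. Algebraic Geom. 11 (2002).
\bibitem[GM]{GM} L.~Gorodetsky, N.~Markarian, \emph{On conormal Lie algebras of Feigin--Odesskii Poisson structures}, arXiv:2403.02805.
\bibitem[HP17]{HP17} Z.~Hua, A.~Polishchuk, \emph{Shifted Poisson structures and moduli spaces of complexes}, Adv. Math. 338 (2018).
\bibitem[HP]{HP} Z.~Hua, A.~Polishchuk, \emph{Shifted Poisson geometry and meromorphic matrix algebras over an elliptic curve}, arXiv:1712.01659.
\bibitem[HM]{HM} J.~C.~Hurtubise, E.~Markman, \emph{Surfaces and the Sklyanin bracket}, Comm. Math. Phys. 230 (2002).
\bibitem[Od]{Od} A.~V.~Odesskii, \emph{Elliptic algebras}, arXiv:math/0303021.
\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Poisson structures and birational morphisms associated with bundles on elliptic curves}, Internat. Math. Res. Notices (1998), no.~13.
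\bibitem[ST]{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).
\bibitem[Skl]{Skl} E.~K.~Sklyanin, \emph{Some algebraic structures connected with the Yang--Baxter equation}, Funct. Anal. Appl. 16 (1982).
\end{thebibliography}

\end{document}
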